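# The independence number of de Bruijn graphs: all binary graphs and all odd word lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the independence number of the binary de Bruijn graph for every word length, proving a conjecture of von Brömssen. We also determine it over every alphabet for every odd word length. Previously, exact values were known for only finitely many word lengths. In the remaining case, even length over at least three letters, we find the independence ratio up to an exponentially small error. This determines the Trotter–Winkler constants of odd index to the same accuracy.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$ with $q\ge2$. The de Bruijn graph $B(k,q)$ has vertex set $\Sigma^k$, and $x_1\cdots x_k$ is adjacent to $x_2\cdots x_{k+1}$. Let $\alpha(k,q)$ be its independence number after the loops are deleted. Let $\alpha_0(k,q)$ be the largest size of an independent set containing no constant word. Write

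$$N(n,q)=\frac1n\sum_{d\mid n}\varphi(d)\,q^{n/d}$$

for the number of *necklaces*, that is, rotation classes of words in $\Sigma^n$.

### Previous results

Lichiardopol [6] proved upper bounds on $\alpha(k,q)$ in terms of necklaces. For an odd prime $k$, his bound is $\frac{(k-1)(q^k-q)}{2k}+1$. It is attained for $k=3,5,7$ (see [6, 2]). In 2026, Majer and Novaga [8] showed with computer certificates that it is attained for $k=11,13,17$. For general odd $k$, they determined $\alpha(k,q)$ up to an error $O_k(q^{k-2})$.

For $q=2$, the values with $k\le13$ are recorded in [10]. There, in 2020, von Brömssen conjectured that Lichiardopol's upper bounds are attained for every $k$, odd or even.

The limit $\lambda_m=\lim_{q\to\infty}\alpha_0(m+1,q)/q^{m+1}$ exists and equals a constant introduced by Trotter and Winkler [12]; see [8]. For even $m$ it is $\frac m{2m+2}$ [7]. For odd $m$, the best general bounds were

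$$\frac m{2m+2}\le\lambda_m<\frac{m+1}{2m+4},$$

from [12, 7]. These leave a gap of order $m^{-2}$. Better bounds were known for small $m$. For example, $\lambda_5\ge27/64$ [12], and $0.23879\le1-2\lambda_3<0.24118$ [4].

### New results

**Theorem 1.** For every odd $k\ge3$ and every $q\ge2$,

$$\alpha_0(k,q)=\frac{q^k-N(k,q)}2,\qquad \alpha(k,q)=\alpha_0(k,q)+1.$$

**Theorem 2.** For every even $k\ge2$,

$$\alpha_0(k,2)=2^{k-1}-\frac{N(k+1,2)}4,\qquad \alpha(k,2)=\alpha_0(k,2)+1.$$

Together these prove von Brömssen's conjecture, the case $k=1$ being trivial.

**Theorem 3.** Let $k\ge2$ be even and $q\ge2$.

(a) We have $\alpha_0(k,q)\le\frac12\left(q^k-N(k+1,q)/q\right)$, with equality if and only if $q=2$.

(b) We have
$$0\le\frac k{2k+2}-\frac{\alpha_0(k,q)}{q^k}\le\frac12\cdot3^{-(k+1)/3}.$$

(c) For every odd $m$,
$$0\le\frac{m+1}{2m+4}-\lambda_m\le\frac12\cdot4^{-(m+2)/3}.$$

### Method

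Our argument shares its outline with the approach of Bright, Milans and Porter [1] to Turán numbers of ordered tight paths. They obtain exact results by pairing a packing with a transversal that meets each member of the packing exactly once. Their transversal is defined by comparing the left and right sides of a tuple under reflection. They also describe path-free triple systems by labelings of pairs.

An independent set of nonconstant words is a family of $k$-tuples with no two-edge tight path, so it is described by a two-valued labeling of $(k-1)$-tuples. Our packing consists of rotation orbits, and our transversal consists of the words whose prefix and suffix have equal labels. The reduction to labelings and the necklace upper bounds are known for de Bruijn graphs [6, 8], and we reprove them for completeness. What is new is the construction of transversals that match the packing.

For odd $k$ we use a left–right bias with the sine weights from Mykkeltveit's proof of Golomb's conjecture [9]. Even $k$ is harder, because a label must be chosen without seeing two letters of the necklace. There we refine the rule "take the parity of the first maximum" from [8], replacing letters by recursively defined words. These words are in the spirit of the comma-free codes of Eastman [3] and Scholtz [11].

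## 2. Labelings and the necklace packing

A *labeling* is a map $c:\Sigma^{k-1}\to\{0,1\}$. A word $w\in\Sigma^k$ is a *descent*, an *ascent*, or *flat* according as the labels of its prefix and suffix of length $k-1$ are $(1,0)$, $(0,1)$, or equal. Let $F(c)$ be the number of flat words.

**Lemma 4.** $\alpha_0(k,q)=\frac12\left(q^k-\min_cF(c)\right)$.

*Proof.* The descents of any labeling form an independent set with no constant word. Conversely, given such a set $J$, give label 1 exactly to the prefixes of its members. Then every member of $J$ is a descent.

Each word of length $k-1$ occurs $q$ times as a prefix and $q$ times as a suffix. Hence there are equally many ascents and descents, and the number of descents is $(q^k-F(c))/2$. ∎

Let $n\ge k$ be odd, and let $x\in\Sigma^{\mathbb Z}$ have period $n$. Its *windows* are the intervals $W_s=[s,s+k-2]$. The *colour* of $W_s$ is

$$\chi(s)=s+c(x_s\cdots x_{s+k-2})\pmod2.$$

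Thus $\chi(s)\ne\chi(s+1)$ exactly when $x_s\cdots x_{s+k-1}$ is flat.

The least period $p$ of $x$ is odd, so $\chi(s+p)=\chi(s)+1$. The colour therefore changes at least once in every $p$ steps. Call $x$ *tight* if it changes exactly once in every $p$ steps. Constant sequences are always tight. To prove that $x$ is tight, it suffices to find some period $P$ of $x$ and $P$ consecutive steps containing exactly one change.

Call $c$ *$n$-perfect* if every $n$-periodic sequence is tight. Counting the $n$-periodic sequences for which $x_1\cdots x_k$ is flat, one necklace at a time, gives

$$q^{n-k}F(c)\ge N(n,q),\quad\text{with equality if and only if $c$ is $n$-perfect.}\tag{1}$$

We use $n=k$ for odd $k$ and $n=k+1$ for even $k$.

## 3. Odd length

**Proposition 5.** For odd $n\ge3$ there is an $n$-perfect labeling of $\Sigma^{n-1}$ for which no neighbour of $0^n$ is a descent.

*Proof.* Put $\theta=\pi(n-1)/n$ and $\omega=e^{i\theta}$, so $\omega^n=1$. Define the *bias* of $u\in\Sigma^{n-1}$ by

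$$\beta(u)=\sum_{j=1}^{n-1}u_j\sin j\theta=\sum_{j=1}^{(n-1)/2}(u_j-u_{n-j})\sin j\theta.$$

Set $c(u)=0$ if $\beta(u)>0$, and $c(u)=1$ if $\beta(u)<0$. Words of bias zero are labeled below.

For an $n$-periodic $x$, write $X=\sum_{j=0}^{n-1}x_j\omega^j=|X|e^{i\psi}$. Then

$$\beta(x_{t+1}\cdots x_{t+n-1})=\operatorname{Im}(\omega^{-t}X)=(-1)^t|X|\sin(\psi+\pi t/n).$$

Suppose $X\ne0$. Then $\chi(t+1)=1$ where the sine is positive, and $\chi(t+1)=0$ where it is negative. If the sine vanishes at an integer $t$, it has opposite signs at $t-1$ and $t+1$. So the colour changes exactly once in $n$ steps, however the words of bias zero are labeled.

Suppose $X=0$. Then all windows of $x$ have bias zero. Any one window determines all of $x$, because $x_t=-\sum_{j=1}^{n-1}x_{t+j}\omega^j$. Consequently, different necklaces with $X=0$ share no window word, and the $p$ window words in a least period of $x$ are distinct. For each such necklace, label these words $0,1,0,\dots,1,0$ in order. This makes $x$ tight. Label all remaining words arbitrarily.

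Finally, let $a>0$. The prefix of $a0^{n-1}$ has bias $a\sin\theta>0$, and the suffix of $0^{n-1}a$ has bias $-a\sin\theta<0$. Neither word is a descent. ∎

Lemma 4 and (1) now give the value of $\alpha_0$ in Theorem 1. Adding $0^n$ to the descents shows that $\alpha\ge\alpha_0+1$.

## 4. Blocks in binary words

In this section and the next, $q=2$. The *parity* of an interval of positions is the parity of its left endpoint. We *rank* words first by length, longer words being higher, and then lexicographically.

We define *blocks* by induction on length. An *occurrence* is an interval whose letters spell a block. If a finite interval $I$ contains an occurrence, its *leader* is the leftmost occurrence in $I$ of the highest-ranked block occurring in $I$.

**Definition.** A word $B$, viewed as an interval, is a *block* if:

1. it has even length, begins with 0 and ends with 1; and
2. whenever a proper prefix or proper suffix of $B$ has a leader, that leader has the same parity as $B$.

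The second condition refers only to shorter blocks. The blocks of length at most four are $01$, $0001$, $0101$ and $0111$. An interval has no leader exactly when it contains no $01$, that is, when it reads $1^i0^j$.

We often use the following immediate fact: if $J\subseteq I$ contains the leader of $I$, then that occurrence is also the leader of $J$.

**Lemma 6.**

(a) Two occurrences of opposite parity are disjoint or nested.

(b) Let $E$ be an occurrence, and let $I$ be a finite interval such that $I\cap E$ is empty, a proper prefix of $E$, or a proper suffix of $E$. If the leader of $I$ has parity opposite to $E$, then it is disjoint from $E$.

(c) Every occurrence has the same parity as the first $01$ in it.

*Proof.* (a) Otherwise their intersection is a proper suffix of one and a proper prefix of the other. It begins with 0 and ends with 1, so it has a leader. This leader would have both parities.

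(b) The leader cannot contain $E$. If it meets $E$, then by (a) it lies in $I\cap E$ and is the leader of $I\cap E$. This contradicts the definition of a block.

(c) Consider the prefix $0^j1$ of the occurrence $E$. If this is all of $E$, the claim holds because $|E|$ is even. Otherwise its leader has the parity of $E$, has even length, and ends at that 1. The claim follows. ∎

The next lemma is the main structural fact about blocks.

**Lemma 7.** Let $I$ be a finite interval or $\mathbb Z$, and suppose that $B$ is the highest-ranked block occurring in $I$. Then consecutive occurrences of $B$ in $I$ are separated by exactly one letter.

*Proof.* Let $E$ and $E'$ be consecutive occurrences of $B$, ordered by left endpoint. In each unwanted case we find a longer block $H$ in $I$, which is a contradiction. Condition 1 for $H$ will be clear. The *hull* of two intervals is the smallest interval containing both.

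Suppose $E$ and $E'$ have the same parity, and let $H$ be their hull. A proper prefix of $H$ is either a proper prefix of $E$ or has leader $E$. A proper suffix of $H$ is either a proper suffix of $E'$ or has leader $E'$. So $H$ is a block.

Hence $E$ and $E'$ have opposite parity. By Lemma 6(a) they are disjoint, and the gap $G$ between them has odd length.

Suppose $G$ has a leader $Z$ with the parity of $E$. Let $H$ be the hull of $E$ and $Z$. Its proper prefixes satisfy condition 2 as before. If a proper suffix $J$ had a leader of the wrong parity, then by Lemma 6(b) this would be the leader of $J\cap G$. But $J\cap G$ is either a proper suffix of $Z$ or has leader $Z$, so this is impossible. Thus $H$ is a block.

If instead $Z$ has the parity of $E'$, let $H$ be the hull of $Z$ and $E'$. Each proper suffix of $H$ is a proper suffix of $E'$ or has leader $E'$. If a proper prefix $J$ had a leader of the wrong parity, it would again be the leader of $J\cap G$. This interval is a proper prefix of $Z$ or has leader $Z$. So $H$ is a block here too.

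Therefore $G$ has no leader and reads $1^i0^j$. If $i\ge2$, let $H$ be $E$ followed by $11$. Its proper prefixes satisfy condition 2 as before. By Lemma 6(b), a leader of the wrong parity in a proper suffix would lie inside $11$, which is impossible. So $H$ is a block. If $j\ge2$, the same reasoning applies to $00$ followed by $E'$.

Thus $i,j\le1$. Since $|G|$ is odd, $|G|=1$. ∎

**Corollary 8.** A nonconstant binary sequence of odd period $n$ has a highest-ranked block $B$. The sequence has the form $\cdots B\,b_0\,B\,b_1\,B\cdots$, where the $b_i$ are single letters and these are all the occurrences of $B$. Moreover, $|B|+1$ divides $n$.

*Proof.* The sequence contains $01$. Any occurrence $E$ and its translate $E+n$ have opposite parity and equal length, so they are disjoint. Hence $|E|<n$, and $B$ exists. By Lemma 7, the occurrences of $B$ start along an arithmetic progression of difference $|B|+1$. This progression is invariant under translation by $n$. ∎

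## 5. A perfect labeling that misses two letters

For odd $n\ge3$ we define $c_n:\{0,1\}^{n-2}\to\{0,1\}$ by induction on $n$. It is convenient to specify the colour $\chi(s)$, modulo 2, of a window $W_s=[s,s+n-3]$.

Suppose the leader of $W_s$ spells $B$, and put $d=|B|+1$. Call $W_s$ *special* if $n=rd$ for an integer $r>1$ and $B$ occurs exactly $r-1$ times in $W_s$. In that case $r$ is odd and $3\le r<n$. By Lemma 7, these occurrences form a factor $B\,b_1\,B\cdots b_{r-2}\,B$.

* **(R1)** If $W_s$ reads $1^i0^j$, set $\chi(s)=s+i$.
* **(R2)** If $W_s$ has a leader starting at $t$ and is not special, set $\chi(s)=t$.
* **(R3)** If $W_s$ is special and its leader starts at $t$, set $\chi(s)=t+c_r(b_1\cdots b_{r-2})$.

In each case $\chi(s)-s$ depends only on the word in the window. This defines $c_n$.

**Proposition 9.** The labeling $c_n$ is $n$-perfect.

*Proof.* We use induction on $n$. Let $x$ be a nonconstant $n$-periodic sequence. Recall that $\chi(s+n)=\chi(s)+1$.

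**Case 1: some window has no leader.**

Every $01$ then starts in one of three consecutive residue classes modulo $n$. So a period contains either a single $01$, or exactly two, which form $0101$. Shift $x$ so that this $01$ or $0101$ starts at position 1.

No window is long enough to contain copies of $01$ from two different periods. By Lemma 6(c), all occurrences within a window have the same parity. In particular, no window is special.

In the $0101$ case we have $n\ge5$. Every $W_s$ with $5\le s\le n+3$ contains $[n+1,n+2]$ or $[n+3,n+4]$, so it has colour 0. Hence $\chi(3)=1$. Whatever $\chi(4)$ is, there is exactly one change between $s=3$ and $s=n+3$.

In the case of a single $01$, we have $\chi(s)=0$ for $5\le s\le n+1$. Let $z\in[3,n+1]$ be the position of the first 0 after position 2. By (R1),

$$(\chi(2),\chi(3),\chi(4))\equiv(\min(z,n),\ z,\ \max(z,4)).$$

This triple is $(1,1,0)$ if $z=3$, is $(1,0,0)$ if $z=n+1$, and is constant otherwise. So $\chi(n+1)=0$, also when $n=3$, and therefore $\chi(1)=1$. There is exactly one change between $s=1$ and $s=n+1$.

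Case 1 covers the base case $n=3$.

**Case 2: every window has a leader, and none is special.**

Take $B$ from Corollary 8, and write $n=r(|B|+1)$. Any two consecutive positions meet exactly one occurrence of $B$, so every window contains exactly $r-1$ occurrences of $B$. Since no window is special, $r=1$.

Shift $x$ so that $E=[1,n-1]$ is an occurrence. The windows $W_1$ and $W_2$ are a proper prefix and a proper suffix of $E$. Hence $\chi(1)=\chi(2)=1$ and $\chi(n+1)=0$. It remains to exclude $\chi(s)=0$, $\chi(s+1)=1$ with $2\le s\le n$.

Suppose this happens, and let $Z$ and $Z'$ be the leaders of $W_s$ and $W_{s+1}$. By Lemma 6(b), $Z$ is disjoint from $E$. It starts at an even position, hence at $n+1$ or later. Likewise $Z'$ is disjoint from $E+n$. It ends at an even position, hence at $n-1$ or earlier.

Thus both $Z$ and $Z'$ lie in $W_s\cap W_{s+1}$, and both are the leader of this interval. They have different parities, a contradiction.

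**Case 3: some window is special.**

Let $B,d,r$ be its parameters. Define *slots*

$$S_i=[(i-1)d+1,\ id-1]\qquad(i\in\mathbb Z).$$

The slot $S_i$ has the parity of $i$. Shift $x$ so that the occurrences of $B$ in the special window are $S_1,\dots,S_{r-1}$. Then $S_i$ spells $B$ whenever $r\nmid i$.

Every window contains exactly $r-1$ slots, say $S_{j+1},\dots,S_{j+r-1}$. We call $j$ its *type*. Each type consists of $d$ consecutive windows, and our special window has type 0. Let $R$ be the hull of $S_{r-1}$ and $S_{r+1}$. Its parity is even.

Call an occurrence *large* if its block outranks $B$. Call it *minimal* if it is large and contains no other large occurrence of the same parity. We need two observations.

*(i) If a window contains a large occurrence, then its colour is the parity of some minimal occurrence inside it.*

Every window contains an occurrence of $B$. For the same reason, if $B'$ is the leading block of any other special window, every window contains $B'$. Each of $B,B'$ therefore ranks at least as high as the other, so $B'=B$. It follows that a window with a large occurrence is not special, and (R2) applies. Its leader is large and so contains a minimal occurrence of the same parity. This proves (i).

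Call a slot *full* if it spells $B$ or a higher-ranked block.

*(ii) Let $E$ be a minimal occurrence. Either $E=S_r+jn$ for some $j$, or $S_r$ is not full and $E$ lies in some $R+jn$ and has the parity of $j$.*

First we show that $E$ avoids every full slot $S$ of the opposite parity. If it does not, then Lemma 6(a) and $|E|\ge|S|$ give $S\subset E$. Consider the proper suffix of $E$ that begins with $S$. Its leader has the parity of $E$, so it is not $S$. Ties go to the leftmost occurrence, so this leader strictly outranks $S$. It is therefore large, contradicting the minimality of $E$.

Thus $E$ lies between two consecutive full slots $S_i,S_{i'}$ of the parity opposite to $E$. By parity, $E$ also avoids the position just after $S_i$ and the position just before $S_{i'}$. Only slots with index divisible by $r$ can fail to be full, so $i'-i\in\{2,4\}$.

If $i'=i+2$, then $E\subseteq S_{i+1}$. Since $E$ is large, $E=S_{i+1}$ and $r\mid i+1$. If $i'=i+4$, then $S_{i+2}$ is not full, so $i+2=(j+1)r$ for some $j$. In this case $E$ lies in the hull $R+jn$ of $S_{i+1}$ and $S_{i+3}$, and has parity $i+1\equiv j$. This proves (ii).

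There are now three possibilities for $S_r$.

*Case 3a: $S_r$ spells $B$.* By (ii) there is no large occurrence, so every window is special. The sequence $b_i=x_{id}$ has period $r$. By (R3), every window of type $j$ has colour

$$j+1+c_r(b_{j+1}\cdots b_{j+r-2}).$$

This is the colour, under $c_r$, of the window of $(b_i)$ starting at $j+1$. Let $p'$ be the least period of $(b_i)$. By induction, this colour changes once in every $p'$ values of $j$. So $\chi$ changes once in every $p'd$ steps. Since $p'd$ is a period of $x$, the sequence $x$ is tight.

*Case 3b: $S_r$ is large.* By (ii), every minimal occurrence has the form $S_r+jn$. Windows of types $1,\dots,r-1$ contain $S_r$ and no other such translate, so they have colour 1 by (i).

Windows of type 0 contain no large occurrence. By Lemma 7, their occurrences of $B$ are exactly $S_1,\dots,S_{r-1}$. So they are all special and have a common colour.

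Windows of type $-1$ have colour 0, being translates by $-n$ of those of type $r-1$. Hence there is exactly one change in the $n$ steps from the last window of type $-1$ to the last window of type $r-1$.

*Case 3c: $S_r$ is not full.* We first show that every window $W$ of type $j\in\{1,\dots,r-1\}$ has colour 0.

The window $W$ meets $R-n$ in at most a proper part of $S_1$, and meets $R+n$ in at most a proper part of $S_{2r-1}$. By (ii), all its minimal occurrences lie in $R$ and are even. If $W$ contains a large occurrence, it therefore has colour 0 by (i).

Otherwise, Lemma 7 shows that the occurrences of $B$ in $W$ are consecutive slots. All slots in $W$ except $S_r$ spell $B$, so $S_r$ must be the first or the last slot in $W$. Then $W$ has only $r-2$ occurrences of $B$ and is not special. Its leader is $S_{r+1}$ or $S_2$, so again its colour is 0.

It follows that windows of type $-1$ have colour 1. Now list the windows of type 0 from left to right. Their minimal occurrences lie in $R-n$ or in $R$. Each of these windows contains $S_1$, which ends $R-n$, and $S_{r-1}$, which begins $R$. So the windows containing a minimal occurrence from $R-n$ form an initial segment of the list, and those containing one from $R$ form a final segment.

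Our original special window is in neither segment, so the segments are disjoint. By (i) and (ii), the initial segment has colour 1 and the final segment has colour 0. The windows between them have no large occurrence. As in Case 3b, they are special and have a common colour. Again there is exactly one change from the last window of type $-1$ to the last window of type $r-1$. ∎

Taking $n=k+1$ in Lemma 4 and (1) gives the value of $\alpha_0(k,2)$ in Theorem 2.

## 6. The constant words

We now pass from $\alpha_0$ to $\alpha$. Labels are added modulo 2.

**Lemma 10.** Let $n=2h+1\ge3$, let $c$ be a labeling of $\Sigma^{n-1}$, and let $a\ne b$ be letters. Suppose that all $n$-periodic sequences over $\{a,b\}$ are tight, and that

$$c(aba^{n-3})=e,\qquad c(a^{n-3}ba)=e+1.$$

Then $c((ab)^h)=e$ and $c((ba)^h)=e+1$.

*Proof.* Put $u_j=(ab)^ja^{n-1-2j}$ and $v_j=a^{n-1-2j}(ba)^j$. We show by induction that $c(u_j)=e$ and $c(v_j)=e+1$ for $1\le j\le h$. The case $j=1$ is the hypothesis.

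For $j<h$, take the sequence with $b$ at positions $0,2,\dots,2j$ modulo $n$ and $a$ elsewhere. Its least period is $n$. Its windows starting at $2j+1$ and $n+1$ read $v_j$ and $u_j$, and both have colour $e$. By tightness, $\chi=e$ throughout $[2j+1,n+1]$. The windows starting at $2j+3$ and $n-1$ read $v_{j+1}$ and $u_{j+1}$, which gives the induction step. ∎

**Completion of the proof of Theorem 1.** Only $\alpha\le\alpha_0+1$ remains. Put $n=k$. Let $I$ be an independent set containing $s$ constant words, and let $J$ be the set of its other words. As in Lemma 4, choose a labeling for which all words of $J$ are descents. A necklace with $p$ members contains at most $(p-1)/2$ words of $J$, and these bounds sum to $\alpha_0(k,q)$.

Let $a^n,b^n\in I$ with $a\ne b$. Suppose that $J$ attains the bound on every necklace whose set of letters is $\{a,b\}$. Each of these necklaces has as many ascents as descents, so each is tight.

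In the necklace of $a^{n-1}b$, the set $J$ avoids $ba^{n-1}$ and $a^{n-1}b$. It must therefore consist of the words with $b$ in an even position. This gives the hypothesis of Lemma 10 with $e=1$, so $c((ab)^h)=1$. Exchanging $a$ and $b$ gives $c((ab)^h)=0$, a contradiction.

So each pair of constant words in $I$ forces a loss on a different necklace, and

$$|I|\le\alpha_0(k,q)-\binom s2+s\le\alpha_0(k,q)+1.\qquad∎$$

**Completion of the proof of Theorem 2.** Let $I$ be independent in $B(k,2)$. Append a letter to each of its words in both ways, and discard $0^k1$ and $1^k0$ if present. The resulting set is independent in $B(k+1,2)$. By Theorem 1,

$$2|I|-2\le\alpha(k+1,2)=2\alpha_0(k,2)+1.$$

Since $|I|$ is an integer, $|I|\le\alpha_0(k,2)+1$.

For the lower bound with $k=2$, take $\{00,11\}$. For $k\ge4$, let $D$ be the set of descents of $c_{k+1}$. The words $w_i=1^i0^{k-i}$, for $0\le i\le k$, induce a path $P$. By (R1), $D\cap P$ consists of the $k/2$ words $w_i$ with $i$ odd.

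A neighbour of $P$ outside $P$ contains exactly one $01$, at its beginning or at its end. Apply Lemma 6(c) and (R2). In the first case the prefix of this neighbour has label 0. In the second its suffix has label $k-3\equiv1$. So no such neighbour lies in $D$.

We may therefore replace $D\cap P$ by the $k/2+1$ words $w_i$ with $i$ even. This gives an independent set of size $\alpha_0(k,2)+1$. ∎

## 7. Even length over larger alphabets

**Proof of Theorem 3.** Put $n=k+1=2h+1$.

(a) The inequality follows from Lemma 4 and (1), and Theorem 2 gives equality for $q=2$.

Conversely, equality yields an $n$-perfect labeling $c'$ of $\Sigma^{n-2}$. Define $c$ on $\Sigma^{n-1}$ by ignoring the last letter. It has the same colour functions as $c'$, so it is also $n$-perfect. Put $e_a=c'(a^{n-2})$.

For $a\ne b$, take the sequence with $b$ at the multiples of $n$ and $a$ elsewhere. Its colour changes between $s=1$ and $s=2$, so $\chi=e_a$ on $[2,n+1]$. The windows starting at $n-1$ and $3$ give the hypothesis of Lemma 10 with $e=e_a$. Hence $c((ab)^h)=e_a$. Exchanging $a$ and $b$ gives $c((ab)^h)=e_b+1$. Thus the bits $e_a$ are pairwise distinct, which forces $q=2$.

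(b) The left inequality follows from (a) and $N(n,q)\ge q^n/n$.

For the right inequality, map $\lfloor q/2\rfloor$ letters to 0 and the others to 1, and then apply $c_n$. Put $\rho=\lfloor q/2\rfloor/q\in[1/3,1/2]$. Let $y$ be the binary image of a uniformly random $n$-periodic sequence, and let $p$ be its least period. By Proposition 9 and shift invariance, the proportion of flat words is $\mathbb E[1/p]$.

Exactly $n/p$ of the shifts $j=0,\dots,n-1$ fix $y$. With $\ell_j=n/\gcd(j,n)$, this gives

$$\mathbb E\frac1p=\frac1n\sum_{j=0}^{n-1}\left(\rho^{\ell_j}+(1-\rho)^{\ell_j}\right)^{n/\ell_j}\le\frac1n+\left(\rho^3+(1-\rho)^3\right)^{n/3}.\tag{2}$$

Here we used that $\ell_j\ge3$ for $j\ne0$, and that the $\ell$-norm of a vector is nonincreasing in $\ell$. Since $\rho^3+(1-\rho)^3\le1/3$, Lemma 4 proves (b).

(c) Take $k=m+1$. For even $q$ we have $\rho=1/2$, so the last term in (2) is $4^{-n/3}$. Let $q\to\infty$ through even values. ∎

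## 8. Two consequences

**Two-colouring cycles.** A $T$-round randomized distributed algorithm on a long directed cycle colours each vertex as a function of $2T+1$ consecutive independent random inputs. Flin et al. [4] study the least possible expected fraction of monochromatic edges for $T=1$.

For general $T$, this infimum is $1-2\lambda_{2T+1}$, by the variational description of $\lambda_m$ in [7, 8]. By Theorem 3(c), it lies between

$$\frac1{2T+3}\qquad\text{and}\qquad\frac1{2T+3}+4^{-(2T+3)/3}.$$

With one fair random bit per vertex, Proposition 9 and (1) show that the optimum is exactly $N(2T+3,2)/2^{2T+3}$.

**Sampling schemes.** Kille et al. [5] proved a necklace lower bound on the density of forward schemes that sample one of every $w$ consecutive $\kappa$-mers. For small parameters they observed that it is tight when $\kappa\equiv1\pmod w$.

For $w=2$, a scheme is a labeling of $\Sigma^{\kappa+1}$. Two consecutive windows sample the same position exactly when they form a descent. The minimum density is therefore $1-\alpha_0(\kappa+2,q)/q^{\kappa+2}$. By Theorem 1, for every odd $\kappa$ and every alphabet this equals

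$$\frac12+\frac{N(\kappa+2,q)}{2q^{\kappa+2}},$$

so the necklace bound is tight. Theorem 2 gives the exact binary optimum for every even $\kappa$.

We have not determined $\alpha(k,q)$ exactly for even $k\ge4$ and $q\ge3$. Theorem 3(a) shows that the necklace bound on $\alpha_0(k,q)$ is never attained in that range.
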